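\documentclass{amsart}

\title[Word maps on diffeomorphism groups]{The image of a word map on the diffeomorphism group of a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{qu}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\gw}{\langle w\rangle}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be the identity component of the group of smooth diffeomorphisms of $S^n$, where $n\geq 3$. Let $w$ be an element of a free group, and let $w(G)$ be the image of the corresponding word map. Then the following are equivalent:
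\begin{enumerate}
\item $w$ is not a proper power;
\item $w(G)$ contains an open dense subset of $G$;
\item $w(G)$ is a neighbourhood of the identity.
\end{enumerate}

When these hold, a diffeomorphism can fail to be a value of $w$ only if its periodic points of small period separate every other point from its image. We do not decide whether such exceptions occur.

A Waring type theorem for $G$ follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group, let $F$ be a free group of finite rank, and let $w\in F$. Write
$$w(G)=\{\rho(w): \rho\in \mathrm{Hom}(F,G)\}$$
for the set of values of $w$ in $G$.

\begin{qu}\mbox{}
\begin{enumerate}
\item For which $w$ is $w(G)$ large? That is, when is it dense, and when is it a neighbourhood of the identity?
\item For which $w$ is $w(G)=G$?
\end{enumerate}
\end{qu}

Questions of this kind were raised by Mycielski (\cite{MycielskiQ}), and they have been studied for many simple groups. Borel proved that every nontrivial word is dominant on a connected semisimple algebraic group (\cite{Borel}). For compact Lie groups the situation is different: Thom found nontrivial words whose values on a given unitary group all lie arbitrarily close to the identity (\cite{Thom}). Every element of a nonabelian finite simple group is a commutator (\cite{LOST}), and Larsen, Shalev and Tiep showed that $w_1(G)w_2(G)=G$ for any two nontrivial words and all large finite simple groups $G$ (\cite{LST}).

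For infinite transformation groups, the closest earlier result is the theorem of Lyndon and Mycielski that a word is surjective on an infinite symmetric group if and only if it is not a proper power (\cite{Lyndon}, \cite{Mycielski}; see also \cite{DM}). Adeleke and Holland treated the group of order automorphisms of the line (\cite{AH}).

For diffeomorphism groups, the work known to us concerns products of commutators. Thurston proved that the identity component of the diffeomorphism group of a closed connected manifold is simple (\cite{Thurston}). Burago, Ivanov and Polterovich (\cite{BIP}) and Tsuboi (\cite{Tsuboi}) bounded the number of commutators needed; on a sphere, four suffice. Haller, Rybicki and Teichmann showed that on any closed manifold four suffice near the identity (\cite{HRT}). Tsuboi proved that every orientation preserving \emph{homeomorphism} of a sphere is a single commutator (\cite{TsuboiOne}). The constructions for permutations and homeomorphisms correct errors infinitely often, and such a process does not in general converge to a smooth map.

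Here we answer Question (1) completely for $G=\Diff_0(S^n)$, $n\geq 3$. The set $w(G)$ is dense if and only if it contains an open dense set, if and only if it is a neighbourhood of the identity, if and only if $w$ is not a proper power. (See Theorem \ref{thm:Final}.) More precisely, if $w$ is not a proper power, then there is an $N$ with the following property: $f\in G$ is a value of $w$ as soon as some point $z$ can be joined to $f(z)$ by a path containing no periodic point of period at most $N$. (See Theorem \ref{thm:Main}.) It follows that $w(G)w_2(G)=G$ for every nontrivial word $w_2$. (See Corollary \ref{cor:Waring}.) To our knowledge, no theorem of this kind was available for general words in a diffeomorphism group.

On Question (2) we fall short of a full answer. The diffeomorphisms that our method does not reach form a closed nowhere dense set, which contains the nontrivial periodic diffeomorphisms of order at most $N$.

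The proof starts from a Schottky action of $F$ and alters one generator. This changes the value of $w$ where we want it to, but also in finitely many other discs. We splice the orbits of these discs into one orbit segment, together with further discs on which we can insert two commutators. The unwanted changes then cancel up to conjugacy, in finitely many steps. The splicing is a smooth counterpart of the manipulation of cycles in \cite{Lyndon} and \cite{Mycielski}. The cancellation is the familiar telescoping identity, used for example in \cite{BIP} and \cite{Tsuboi}.

The rest of this section collects conventions and the standard facts that are used later.

From now on $n\geq 3$, all diffeomorphisms are $C^\infty$, and $G=\Diff_0(S^n)$ carries the $C^\infty$ topology. A \emph{proper power} is an element $u^d$ with $u\in F$ and $d\geq 2$; this includes the identity. Since $G$ is normal in $\Diff(S^n)$, the set $w(G)$ is invariant under conjugation by every diffeomorphism of $S^n$.

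A \emph{disc} is a smoothly embedded closed $n$-ball. For a disc $D\subset S^n$, let $G(D)\cong \Diff_c(\R^n)_0$ be the group of diffeomorphisms that are joined to the identity by an isotopy with compact support in $\inte D$. We write $T$ for the translation of $\R^n$ by the first basis vector.

We use the following three facts.

\begin{enumerate}
\item[(F1)] (Disc theorem; \cite{Hirsch}, Chapter 8.) Two equally oriented embeddings of a closed $n$-ball in a connected oriented $n$-manifold without boundary differ by a compactly supported ambient isotopy. In particular, the closure of the complement of a disc in $S^n$ is a disc, and every embedding of a disc $D \subset S^n$ into $S^n$ extends to a diffeomorphism of $S^n$.
\item[(F2)] (\cite{BIP}, \cite{Tsuboi}.) Every element of $\Diff_c(\R^n)_0$ is a product of two commutators.
\item[(F3)] An element of $G$ which is supported in the interior of a disc $D$ belongs to $G(D)$.
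\end{enumerate}

We recall the reason for (F3). Let $f$ be such an element, and let $D'$ be a disc on which $f$ is the identity and whose interior contains $S^n\setminus \inte D$. An isotopy from $\id$ to $f$ restricts to a loop of orientation preserving embeddings of $D'$. The space of these embeddings is homotopy equivalent to $SO(n+1)$, via restriction of rotations. So after multiplying the isotopy by a loop of rotations, we may assume that this loop is null-homotopic. Restriction to $D'$ is a fibration, so the isotopy can be deformed, with fixed ends, to one that is stationary on $D'$.

\begin{df}
Let $A\subset S^n$ be compact. A diffeomorphism $\sigma$ of $S^n$ is a \emph{translation off $A$} if $\sigma(A)=A$ and there is a diffeomorphism $\chi:S^n\setminus A\to\R^n$ with $\chi\sigma=T\chi$.
\end{df}

In this situation, the complements of the sets $\chi^{-1}(B)$, where $B$ is a large open round ball, are discs by (F1). They form a neighbourhood basis of $A$.

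\section{The Schottky case}

Throughout this section, $w$ is not a proper power.

\begin{lem}\label{lem:Word}
Either $w(G)=G$, or, without changing $w(G)$, we may assume the following. The rank of $F$ is at least two, and there are $m\geq 2$, elements $r_1=1,r_2,\dots,r_m\in F$ and signs $\delta_1=1,\delta_2,\dots,\delta_m$ with $\sum_j\delta_j=0$, such that:
\begin{enumerate}
\item $r_i^{-1}r_j\notin\gw$ and $r_ir_j^{-1}\notin\gw$ whenever $i\neq j$;
\item for every homomorphism $\rho:F\to G$ and every $\eta\in G$,
$$\rho(w)\prod_{j=1}^m\rho(r_j)\,\eta^{\delta_j}\rho(r_j)^{-1}\in w(G).$$
\end{enumerate}
\end{lem}

\begin{proof}
The set $w(G)$ is unchanged if we apply an automorphism of $F$ to $w$, or replace $F$ by a free factor containing $w$. So assume that $w$ lies in no proper free factor. If $F$ has rank one, then $w$ is a generator and $w(G)=G$.

Suppose that the rank $k$ is at least two. Since $\mathrm{Aut}(F)\to GL_k(\Z)$ is onto, there is a basis in which some generator $x$ has exponent sum zero in $w$. After conjugating, $w$ is cyclically reduced. The letter $x$ occurs in $w$, since $w$ lies in no proper free factor. Let $x^{\epsilon_1},\dots,x^{\epsilon_m}$ be its occurrences, from left to right. Then $m\geq 2$ and $\sum_j\epsilon_j=0$.

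Cut $w$ immediately to the right of the $j$th occurrence if $\epsilon_j=1$, and immediately to its left if $\epsilon_j=-1$. Let $s_j$ be the part of $w$ to the right of this cut. Because $w$ is cyclically reduced, the cuts are distinct, and they cannot occur at both ends of $w$. Hence, for $i<j$, $s_is_j^{-1}$ is a nonempty subword of $w$ which is shorter than $w$. Such a word is not conjugate to any element of $\gw$.

Put $r_j=s_j^{-1}s_1$ and $\delta_j=\epsilon_1\epsilon_j$. Both $r_i^{-1}r_j$ and $r_ir_j^{-1}$ are conjugate to $(s_is_j^{-1})^{\pm1}$, which gives (1).

If $\rho(x)$ is replaced by $\rho(x)\kappa$ and the other generators are left alone, then $\kappa^{\epsilon_j}$ is inserted at the $j$th cut. So the value of $w$ becomes
$$\rho(w)\prod_{j=1}^m\rho(s_j)^{-1}\kappa^{\epsilon_j}\rho(s_j).$$
Taking $\kappa=\rho(s_1)\eta^{\epsilon_1}\rho(s_1)^{-1}$ gives (2).
\end{proof}

For the rest of this section we assume the second alternative of Lemma \ref{lem:Word}.

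Realize $F$ as a Schottky subgroup of $PSL_2(\R)$, and extend its action from a round circle $C\subset S^n$ to $S^n$ by M\"obius transformations. We identify $F$ with the resulting subgroup of $G$. The following properties are standard (see \cite{Maskit}).

The limit set $\Lambda$ lies in $C$, and $F$ acts freely and properly discontinuously on the connected open set $\Omega=S^n\setminus\Lambda$. Each nontrivial element is conjugate to a dilation. It has exactly two fixed points, which lie in $\Lambda$ and have cyclic stabilizers.

Choose coordinates $S^n=\R^n\cup\{\infty\}$ in which $w(z)=\lambda z$ with $\lambda>1$. Put $Q=\Omega/F$. By Lemma \ref{lem:Word},
\begin{equation}\label{equ:Phi}
\Phi(\eta):=w\prod_{j=1}^m r_j\eta^{\delta_j}r_j^{-1}\in w(G)\qquad\text{for all }\eta\in G.
\end{equation}

\begin{lem}\label{lem:Arc}
There is a compact arc $A\subset S^n$ with endpoints $0$ and $\infty$ such that:
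\begin{enumerate}
\item $w$ is a translation off $A$;
\item $A\setminus\{0,\infty\}$ lies in $\Omega$, and its image $\overline A$ in $Q$ is a smoothly embedded circle;
\item $\gamma A\cap A=\emptyset$ for every $\gamma\in F\setminus\gw$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an open ray $L$ from $0$ to $\infty$ which is disjoint from $C$. The circle $L/\gw$ is embedded in $\Omega/\gw$ and immersed in $Q$. As $n\geq3$, a $C^1$-small perturbation of this immersion is an embedding. Lift the perturbed circle to $\Omega/\gw$, let $A^\circ$ be its preimage in $\Omega$, and put $A=A^\circ\cup\{0,\infty\}$. Then (2) holds.

The circles $L/\gw$ and $A^\circ/\gw$ are ambient isotopic in $(\R^n\setminus\{0\})/\gw$. Hence some diffeomorphism of $\R^n\setminus\{0\}$ commutes with $w$ and carries $L$ to $A^\circ$. In polar coordinates, $w$ acts on $\R^n\setminus(L\cup\{0\})\cong\R^{n-1}\times\R$ as a translation. This proves (1).

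Let $\gamma\notin\gw$. Since $F$ acts freely on $\Omega$ and $A^\circ/\gw$ injects into $Q$, we have $\gamma A^\circ\cap A^\circ=\emptyset$. The stabilizers of $0$ and $\infty$ are cyclic and contain $w$. They equal $\gw$, because $w$ is not a proper power. So $\gamma$ fixes neither point. If $\gamma$ sent one of them to the other, we would get $\gamma w\gamma^{-1}=w^{-1}$, which is impossible in a free group. Finally, the endpoints of $A$ and $\gamma A$ lie in $\Lambda$, while their other points lie in $\Omega$. This proves (3).
\end{proof}

The next two lemmas are telescoping identities.

\begin{lem}\label{lem:Perturb}
Let $\sigma$ be a translation off $A$. Let $\tau$ be a diffeomorphism supported in a compact set $K\subset S^n\setminus A$ such that $\sigma^tK\cap K=\emptyset$ for all $t\geq1$.

Then $\sigma\tau$ is a translation off $A$.
\end{lem}

\begin{proof}
The sets $\sigma^tK$ are pairwise disjoint and locally finite in $S^n\setminus A$. So $\psi=\prod_{t\geq1}\sigma^t\tau\sigma^{-t}$ is a diffeomorphism of $S^n\setminus A$. On this set, $\psi\,(\sigma\psi^{-1}\sigma^{-1})=\sigma\tau\sigma^{-1}$. That is, $\psi\sigma\psi^{-1}=\sigma\tau$.
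\end{proof}

\begin{lem}\label{lem:Absorb}
Let $U$ be a disc, and let $f,g_0,\dots,g_L\in G$. Suppose that the discs $g_\nu U$ are pairwise disjoint, and that $fg_\nu=g_{\nu+1}$ on $U$ for $0\leq\nu<L$. Let $y_0,\dots,y_L\in G(U)$ satisfy $y_L\cdots y_1y_0=1$, and put $y=\prod_\nu g_\nu y_\nu g_\nu^{-1}$.

Then $fy$ is conjugate to $f$.
\end{lem}

\begin{proof}
Put $c_0=1$ and $c_{\nu+1}=y_\nu c_\nu$, so that $c_{L+1}=1$. Let $\psi=\prod_{\nu=1}^Lg_\nu c_\nu g_\nu^{-1}$. Then
$$y\psi=\prod_{\nu=0}^{L-1}g_\nu c_{\nu+1}g_\nu^{-1}=f^{-1}\psi f.$$
Hence $fy=\psi f\psi^{-1}$.
\end{proof}

Let $X=\{\gamma A:\gamma\in F\}$. By Lemma \ref{lem:Arc}, this is a family of pairwise disjoint arcs, and the stabilizer of $\gamma A$ is $\gamma\gw\gamma^{-1}$. Every arc of $X$ other than $A$ is a compact subset of $\R^n\setminus\{0\}$. So $\gw$ acts freely on $X\setminus\{A\}$. We call the orbits of this action \emph{tracks}.

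\begin{lem}\label{lem:Fresh}
Let $\T$ be a finite set of tracks, and let $a\in X\setminus\{A\}$.

Then for all $t\in\Z$ with $|t|$ large enough, the arcs $r_jw^ta$, $2\leq j\leq m$, are different from $A$ and lie on $m-1$ distinct tracks, none of which belongs to $\T$.
\end{lem}

\begin{proof}
As $t\to+\infty$, the arc $w^ta$ shrinks to the point $\infty$, and as $t\to-\infty$ it shrinks to $0$. For $j\geq2$ we have $r_j\notin\gw$, so $r_j(0)$ and $r_j(\infty)$ belong to $\R^n\setminus\{0\}$. Hence there is a compact set $K\subset\R^n\setminus\{0\}$ which contains all the arcs $r_jw^ta$ with $j\geq 2$ and $|t|$ large. In particular, these arcs differ from $A$.

Only finitely many arcs of a given track meet $K$, and $t\mapsto r_jw^ta$ is injective. So for large $|t|$, the arcs $r_jw^ta$ avoid the tracks in $\T$.

Suppose that $r_iw^ta=w^br_jw^ta$, where $i\neq j$, $i,j\geq 2$ and $|t|$ is large. Then $w^bK\cap K\neq\emptyset$, which leaves finitely many possibilities for $b$. The element $r_i^{-1}w^br_j$ is nontrivial by Lemma \ref{lem:Word}(1). It stabilizes the arc $w^ta$, so it fixes the endpoints of this arc. Since it has only two fixed points, this can happen for at most one $t$. Thus only finitely many $t$ are excluded.
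\end{proof}

\begin{thm}\label{thm:Model}
There exist an element $\sigma\in G$ which is a translation off $A$, and a disc $V$ with $A\subset\inte V$, such that
$$\sigma\theta\in w(G)\qquad\text{for every }\theta\in G(V).$$
\end{thm}

\begin{proof}
\emph{Step 1: Choice of tracks.}
By Lemma \ref{lem:Word}(1), the arcs $r_1A=A,r_2A,\dots,r_mA$ are distinct. Let $c_1,\dots,c_h$ be the distinct tracks which contain $r_2A,\dots,r_mA$. For $i\leq h$, choose $\gamma_i\in F$ with $\gamma_iA\in c_i$. Fix $t_0\geq1$ such that each $r_jA$, $j\geq2$, equals $w^t\gamma_iA$ for some $i\leq h$ and some $|t|<t_0$.

Since $m\geq2$, Lemma \ref{lem:Fresh} shows that there are infinitely many tracks. Apply that lemma four times, each time to an arc on a new track, with $\T$ consisting of this track and all the tracks used so far. We obtain $\beta_1,\dots,\beta_4\in F$ such that the $4m$ arcs $r_j\beta_qA$ lie on $4m$ distinct tracks, different from $c_1,\dots,c_h$.

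Label the track of $r_j\beta_qA$ with the letter $k_q^{\delta_j}$, where $k_1,\dots,k_4$ are free variables. Each of the eight letters $k_q^{\pm1}$ is used $m/2$ times. So we can list these tracks as $c_{h+1},\dots,c_M$, where $M=h+4m$, in such a way that
\begin{equation}\label{equ:Labels}
(\text{label of }c_M)\cdots(\text{label of }c_{h+1})=[k_1,k_2][k_3,k_4].
\end{equation}
(The surplus letters are placed in adjacent cancelling pairs.) If $c_i$ is the track of $r_j\beta_qA$, put $\gamma_i=r_j\beta_q$.

\emph{Step 2: Links between consecutive tracks.}
Put $u_1=v_M=t_0$. By repeated use of Lemma \ref{lem:Fresh}, choose integers $v_i,u_{i+1}\geq t_0$, for $1\leq i<M$, such that the arcs
$$a_i=w^{v_i}\gamma_iA\in c_i,\qquad b_i=w^{-u_{i+1}}\gamma_{i+1}A\in c_{i+1}$$
have the following property. The arcs $r_ja_i$ and $r_jb_i$, for $1\leq i<M$ and $2\leq j\leq m$, lie on pairwise distinct tracks, all different from $c_1,\dots,c_M$.

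Let $g_0,\dots,g_L\in F$ be the list of the elements
$$w^t\gamma_i,\qquad 1\leq i\leq M,\quad -u_i<t\leq v_i,$$
ordered first by $i$ and then by $t$. The arcs $g_\nu A$ are distinct. They include the $a_i$ but none of the $b_i$. They also include the arcs $r_jA$ with $j\geq2$ and the arcs $r_j\beta_qA$, and none of these is an $a_i$.

Join $a_i$ to $b_i$ by a smooth path $\alpha_i$ in $\Omega$. Since $\dim Q\geq3$, we may arrange that the images of the $\alpha_i$ in $Q$ are pairwise disjoint embedded arcs, meeting $\overline A$ only at their endpoints. Put $Y_i=a_i\cup\alpha_i\cup b_i$. A translate $\gamma Y_i$ meets no arc of $X$ except $\gamma a_i$ and $\gamma b_i$. Moreover, $\gamma Y_i$ meets $\gamma'Y_{i'}$ only if $(\gamma,i)=(\gamma',i')$ or the two sets share an arc of $X$.

We claim that for $t\geq0$, the set $w^tr_jY_i$ meets $r_{j'}Y_{i'}$ only if
\begin{equation}\label{equ:Meet}
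\bigl(t=0\text{ and }(i,j)=(i',j')\bigr)\quad\text{or}\quad\bigl(t>0,\ j=j'=1\text{ and }i'=i+1\bigr).
\end{equation}
Indeed, if $(w^tr_j,i)=(r_{j'},i')$, then Lemma \ref{lem:Word}(1) gives the first alternative. Suppose instead that the two sets share an arc. If $j\geq2$ or $j'\geq2$, then the choice of tracks again gives the first alternative. If $j=j'=1$, the only further possibility comes from the fact that $b_i$ and $a_{i+1}$ lie on the same track, with $a_{i+1}=w^{u_{i+1}+v_{i+1}}b_i$. This gives the second alternative.

The sets $r_jY_i$ are compact subsets of $S^n\setminus A\subset\R^n\setminus\{0\}$, so only finitely many $t$ are relevant to \eqref{equ:Meet}. Hence there are connected open neighbourhoods $O_i$ of $Y_i$ such that the compact sets $K_{ij}=r_j\overline{O_i}$ satisfy the following:
\begin{enumerate}
\item[(a)] for $t\geq0$, $w^tK_{ij}$ meets $K_{i'j'}$ only if \eqref{equ:Meet} holds;
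\item[(b)] $K_{ij}$ is disjoint from $A$ and from all the arcs $g_\nu A$, except that $K_{i1}$ contains $a_i$.
\end{enumerate}

Now choose a disc $U$, with $A\subset\inte U$, so small that:
\begin{enumerate}
\item[(c)] the discs $U,g_0U,\dots,g_LU$ are pairwise disjoint;
\item[(d)] $w^{v_i}\gamma_iU$ and $w^{-u_{i+1}}\gamma_{i+1}U$ lie in $O_i$, for $1\leq i<M$;
\item[(e)] $U$, and each $g_\nu U$ for which $g_\nu A$ is not one of the $a_i$, is disjoint from all the $K_{ij}$.
\end{enumerate}
By (F1), there is $\tau_i\in G$, supported in $O_i$, such that
\begin{equation}\label{equ:Jump}
\tau_i\,w^{v_i}\gamma_i=w^{-u_{i+1}}\gamma_{i+1}\quad\text{on }U.
\end{equation}

\emph{Step 3: The diffeomorphism $\sigma$.}
Put $\eta_0=\tau_1\cdots\tau_{M-1}$ and $\tau_{ij}=r_j\tau_i^{\delta_j}r_j^{-1}$. The support of $\tau_{ij}$ lies in $K_{ij}$, and these sets are pairwise disjoint by (a). Define
$$\sigma=\Phi(\eta_0)=w\prod_{i,j}\tau_{ij}.$$

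We show that $\sigma$ is a translation off $A$. Start from $w$, and multiply on the right by the $\tau_{ij}$ one at a time, in any order in which $i$ is nondecreasing. Suppose that the partial product $\sigma'$ is a translation off $A$, and that the next factor is $\tau_{ij}$. By (a), the sets $w^tK_{ij}$, $t\geq0$, miss the supports of the earlier factors. Hence $\sigma'^{\,t}K_{ij}=w^tK_{ij}$, and by (a) this set is disjoint from $K_{ij}$ for $t\geq1$. By Lemma \ref{lem:Perturb}, $\sigma'\tau_{ij}$ is a translation off $A$.

We also have
\begin{equation}\label{equ:Chain}
\sigma g_\nu=g_{\nu+1}\quad\text{on }U,\qquad 0\leq\nu<L.
\end{equation}
If $g_\nu A$ is not one of the $a_i$, then $g_{\nu+1}=wg_\nu$, and $\sigma=w$ on $g_\nu U$ by (e). If $g_\nu A=a_i$, then $\sigma=w\tau_i$ on $g_\nu U$ by (a) and (d). In this case $g_{\nu+1}=w^{1-u_{i+1}}\gamma_{i+1}$, so \eqref{equ:Chain} follows from \eqref{equ:Jump}.

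\emph{Step 4: Cancellation.}
For $j\geq2$, write $r_jA=g_{\nu(j)}A$. The indices $\nu(j)$ are distinct, and $r_j=g_{\nu(j)}w^{e_j}$ for some $e_j\in\Z$. Choose a disc $V$, with $A\subset\inte V$, such that $V$ and all the $w^{e_j}V$ lie in $\inte U$.

Let $\theta\in G(V)$, and let $k_1,\dots,k_4\in G(U)$ be arbitrary for the moment. Put
$$\eta=\eta_0\,\theta\prod_{q=1}^4\beta_qk_q\beta_q^{-1}.$$
Each $\beta_q=r_1\beta_q$ is one of the $g_\nu$. By (c) and (e), the factors of $\eta$ have disjoint supports. So $\Phi(\eta)$ is the product of $w$ with the following elements:
\begin{itemize}
\item the $\tau_{ij}$, which are supported in the $K_{ij}$;
\item $\theta$, which is supported in $U$;
\item $r_j\theta^{\delta_j}r_j^{-1}=g_{\nu(j)}\bigl(w^{e_j}\theta^{\delta_j}w^{-e_j}\bigr)g_{\nu(j)}^{-1}$, for $j\geq2$;
\item $(r_j\beta_q)\,k_q^{\delta_j}(r_j\beta_q)^{-1}$, for $1\leq j\leq m$ and $1\leq q\leq4$.
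\end{itemize}
The elements of the last two kinds are supported in pairwise different discs $g_\nu U$, with $g_\nu A$ not among the $a_i$. By (a), (c) and (e), all the listed elements have pairwise disjoint supports. Therefore
$$\Phi(\eta)=\sigma\theta y,\qquad y=\prod_{\nu=0}^Lg_\nu y_\nu g_\nu^{-1},\qquad y_\nu\in G(U).$$
Here $y_{\nu(j)}=w^{e_j}\theta^{\delta_j}w^{-e_j}$; if $g_\nu=\gamma_i$ with $i>h$, then $y_\nu$ is the label of $c_i$; and all other $y_\nu$ are trivial.

The arcs $g_{\nu(j)}A$ lie on $c_1,\dots,c_h$. So by \eqref{equ:Labels},
$$y_L\cdots y_1y_0=[k_1,k_2][k_3,k_4]\,\Theta,$$
where $\Theta\in G(U)$ depends on $\theta$ but not on the $k_q$. By (F2), we can choose the $k_q$ so that this product is trivial.

Since $\theta$ is the identity on each $g_\nu U$, \eqref{equ:Chain} also holds with $\sigma\theta$ in place of $\sigma$. By Lemma \ref{lem:Absorb}, $\Phi(\eta)=\sigma\theta y$ is conjugate to $\sigma\theta$. By \eqref{equ:Phi}, $\sigma\theta\in w(G)$.
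\end{proof}

\section{Passing to other diffeomorphisms}

Theorem \ref{thm:Model} prescribes a diffeomorphism only outside $V$, where it is a piece of a translation. We now show that most diffeomorphisms contain such a piece.

\begin{df}
For $f\in G$ and $N\geq1$, let
$$P_N(f)=\{z\in S^n: f^i(z)=z\text{ for some }1\leq i\leq N\}.$$
Let $\U_N$ be the set of all $f\in G$ for which there is a path in $S^n\setminus P_N(f)$ joining some point $z$ to $f(z)$.
\end{df}

\begin{lem}\label{lem:Box}
Let $f\in\U_N$, and let $B$ be a closed round ball in $[-N/2,N/2]\times\R^{n-1}$.

Then there is a smooth map $\varphi:\R^n\to S^n$ with $f\varphi=\varphi T$ whose restriction to $B$ is an embedding.
\end{lem}

\begin{proof}
The open set $S^n\setminus P_N(f)$ is $f$-invariant, and by hypothesis it has an $f$-invariant component $W$. Consider the smooth maps $a:\R\to W$ with $a(t+1)=f(a(t))$. They are the sections of the mapping torus of $f|_W$ over the circle, and they exist because $W$ is connected.

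If $t-t'\notin\Z$, then $a(t)$ and $a(t')$ can be varied independently, and the condition $a(t)=a(t')$ has codimension $n>2$. By multijet transversality (\cite{GG}), we can choose $a$ to be an immersion with $a(t)\neq a(t')$ whenever $t-t'\notin\Z$. If $t-t'\in\{1,\dots,N\}$, then $a(t)\neq a(t')$ because $W$ misses $P_N(f)$. So $a$ embeds $[-N/2,N/2]$.

Choose Riemannian metrics $\mu_t$ on $S^n$, depending smoothly on $t\in\R$, with $\mu_{t+1}=f_*\mu_t$. The $\mu_t$-normal spaces to $a'(t)$ form a vector bundle over $\R/\Z$. It is orientable, since $f$ preserves orientation, and hence it is trivial. So there is a smooth normal frame $e_2(t),\dots,e_n(t)$ with $e_i(t+1)=Df\,e_i(t)$. For $\epsilon>0$, put
$$\varphi(t,y_2,\dots,y_n)=\exp^{\mu_t}_{a(t)}\Bigl(\epsilon\sum_{i=2}^ny_ie_i(t)\Bigr).$$
Then $f\varphi=\varphi T$. Along the axis $y=0$, the derivative of $\varphi$ is invertible, and $\varphi$ is injective on the segment $|t|\leq N/2$. So for small $\epsilon$, $\varphi$ embeds $B$.
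\end{proof}

\begin{lem}\label{lem:Large}
For every $N\geq 1$, the set $\U_N$ is open and dense in $G$. It contains:
\begin{enumerate}
\item every $f\neq\id$ in some $C^1$-neighbourhood of the identity;
\item every $f\in G\setminus\{\id\}$ which is the identity on a nonempty open set;
\item every $f\in G$ which maps some disc into its own interior.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\U_N$. Take a path as in the definition, and a compact connected neighbourhood of it which misses $P_N(f)$. If $f'$ is $C^0$-close to $f$, then this neighbourhood misses $P_N(f')$ and has $f'(z)$ in its interior. So $\U_N$ is open. By the Kupka--Smale theorem (\cite{PdM}), $P_N(f)$ is finite for a dense set of $f$. Such $f$ belong to $\U_N$, so $\U_N$ is dense.

For (1) and (2) we use the following observation. Suppose that, in some chart, $v=f(z)-z\neq0$, and that $\|Df-I\|\leq1/(4N+2)$ on the ball of radius $(2N+1)|v|$ about $z$. Then $|f(z')-z'-v|\leq|v|/2$ for all $z'$ in this ball. Let $z'$ lie on the segment from $z$ to $f(z)$. By induction on $i\leq N$, the point $f^i(z')$ stays in the ball and satisfies
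$$|f^i(z')-z'-iv|\leq i|v|/2.$$
So the segment misses $P_N(f)$, and $f\in\U_N$.

In case (1), the observation applies at every point that is not fixed, using a fixed finite atlas. In case (2), let $p$ be a boundary point of the interior of the fixed point set. Then $f(p)=p$ and $Df(p)=I$, and $p$ is a limit of points which are not fixed. The observation applies at such points near $p$.

For (3), suppose that $f(D)\subset\inte D$. The set $D\setminus\inte f(D)$ is path connected. It contains no periodic point, because $f^i(D)\subset\inte f(D)$ for $i\geq2$. It contains both $z$ and $f(z)$ for any $z\in\partial D$.
\end{proof}

\begin{thm}\label{thm:Main}
Let $n\geq3$, let $G=\Diff_0(S^n)$, and suppose that $w$ is not a proper power.

Then there exists $N\geq1$, depending only on $w$ and $n$, such that
$$\U_N\subset w(G).$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:Word}, we may assume that we are in the situation of Theorem \ref{thm:Model}. Let $\sigma$ and $V$ be as in that theorem, and let $\chi:S^n\setminus A\to\R^n$ satisfy $\chi\sigma=T\chi$. Choose a compact neighbourhood $K\subset S^n\setminus A$ of $S^n\setminus\inte V$. Choose a closed round ball $B\subset\R^n$ containing $\chi(K)\cup T\chi(K)$, and choose $N$ with $B\subset[-N/2,N/2]\times\R^{n-1}$.

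Let $f\in\U_N$, and let $\varphi$ be given by Lemma \ref{lem:Box}. By (F1), the embedding $\varphi\chi$ of the disc $\chi^{-1}(B)$ extends to a diffeomorphism $\psi$ of $S^n$. For $z\in K$,
$$f\psi(z)=f\varphi\chi(z)=\varphi T\chi(z)=\varphi\chi\sigma(z)=\psi\sigma(z).$$
So $\theta=\sigma^{-1}\psi^{-1}f\psi$ is the identity on $K$. It belongs to $G$ and is supported in $\inte V$. By (F3), $\theta\in G(V)$.

By Theorem \ref{thm:Model}, $\psi^{-1}f\psi=\sigma\theta\in w(G)$. Hence $f\in w(G)$.
\end{proof}

\begin{cor}\label{cor:Waring}
Suppose that $w$ is not a proper power.
\begin{enumerate}
\item The set $w(G)$ contains an open dense subset of $G$, and a $C^1$-neighbourhood of the identity. It also contains every element of $G$ whose support is not all of $S^n$.
\item If $w_2$ is any nontrivial word, then $w(G)w_2(G)=G$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{thm:Main} and Lemma \ref{lem:Large}, since $\id\in w(G)$.

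For Part (2), a Schottky representation gives an element $c\in w_2(G)$ which is conjugate to a dilation. So there is a disc $D$ with $c^{-1}D\subset\inte D$.

Let $f\in G$. Choose a disc $D'$ and a small disc $E$ such that $E\cup f(E)\subset\inte D'$. Applying (F1) in $S^n$, and then in $\inte D'$, we get $\psi\in G$ with $\psi D=D'$ and $\psi c^{-1}D=E$. Put $c'=\psi c\psi^{-1}\in w_2(G)$. Then
$$fc'^{-1}D'=f(E)\subset\inte D'.$$
By Lemma \ref{lem:Large}(3) and Theorem \ref{thm:Main}, $fc'^{-1}\in w(G)$.
\end{proof}

\section{The proper power case}

\begin{lem}\label{lem:Roots}
Let $p$ be a prime. There is an open subset of $G$ which has the identity in its closure and which contains no $p$th power.
\end{lem}

\begin{proof}
Let $q$ be a multiple of $p$. Let $\mathcal O_q$ be the set of all $f\in G$ with the following two properties.
\begin{enumerate}
\item[(i)] All fixed points of $f^q$ are hyperbolic; in particular, there are finitely many.
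\item[(ii)] There is an $f$-orbit $Z$ with exactly $q$ points such that the value of $\det Df^q$ on $Z$ is different from its value on every other orbit with $q$ points.
\end{enumerate}
Hyperbolic fixed points persist under small perturbations, and no new fixed points of $f^q$ appear. So $\mathcal O_q$ is open.

The rotation $R_q$ of a coordinate plane through the angle $2\pi/q$ lies in the closure of $\mathcal O_q$. Indeed, first perturb $R_q$ near one orbit with $q$ points, so as to make that orbit hyperbolic. Next use the Kupka--Smale theorem to obtain (i). Finally, perturb near the continuation of the orbit to obtain (ii). Since $R_q\to\id$ as $q\to\infty$, the identity lies in the closure of $\bigcup_q\mathcal O_q$.

Suppose that $f=g^p\in\mathcal O_q$. Then $g$ commutes with $f$. So it permutes the $f$-orbits with $q$ points, preserving $\det Df^q$. By (ii), $g(Z)=Z$. A permutation of $Z$ which commutes with the cycle $f|_Z$ is a power of that cycle, say $g=f^a$ on $Z$. Then $ap\equiv1\pmod q$, which is impossible since $p$ divides $q$.
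\end{proof}

\begin{thm}\label{thm:Final}
Let $n\geq3$, let $G=\Diff_0(S^n)$, and let $w$ be an element of a free group of finite rank.

Then the following are equivalent:
\begin{enumerate}
\item $w$ is not a proper power.
\item $w(G)$ contains an open dense subset of $G$.
\item $w(G)$ is dense in $G$.
\item $w(G)$ is a neighbourhood of the identity in $G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:Waring}(1), statement (1) implies (2) and (4). Clearly (2) implies (3).

Suppose that $w=u^d$ with $d\geq2$, and let $p$ be a prime dividing $d$. Then every element of $w(G)$ is a $p$th power. By Lemma \ref{lem:Roots}, both (3) and (4) fail.
\end{proof}

\begin{rem}
Let $w$ not be a proper power, and let $N$ be as in Theorem \ref{thm:Main}. If $f\notin w(G)$, then either $P_N(f)=S^n$, or $P_N(f)$ separates $S^n$ and $f$ moves every complementary component off itself. We do not know whether such an $f$ can actually fail to be a value of $w$. The cases $n=1,2$ are also not covered, since the proof puts arcs in general position.
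\end{rem}

\end{document}
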